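\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\gm}{\mathrm{g}_M}
\newcommand{\gn}{\mathrm{g}_N}
\newcommand{\gi}{\mathrm{g}}
\newcommand{\df}{\mathrm{d}f}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Minimal maps and Ricci curvature]{An Integral Formula for Minimal Maps\\ and Bernstein Theorems under a Ricci Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

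\begin{abstract}
Savas-Halilaj and Smoczyk proved Bernstein type theorems for minimal maps $f:M^m\to N^n$, with $M$ compact, under the assumptions $\Ric_M\ge(m-1)\sigma>0$, $\sigma_N\le\sigma$ and $\sigma_M>-\sigma$. We remove the lower bound on the sectional curvature $\sigma_M$ for weakly length decreasing maps in all dimensions, and for weakly area decreasing maps of rank at most $12$. For weakly area decreasing maps of arbitrary rank we relax it to $\sigma_M\ge-11\sigma$. In each case $f$ is constant or a totally geodesic isometric immersion of a space form.
\end{abstract}

\maketitle

\section{Introduction}
A smooth map $f:(M,\gm)\to(N,\gn)$ between Riemannian manifolds of dimensions $m$ and $n$ is \textit{minimal} when its graph has zero mean curvature in $M\times N$. A Bernstein type theorem gives conditions under which such a map is \textit{totally geodesic}, that is $\nabla\df=0$. For harmonic maps, theorems of this kind go back to Eells and Sampson \cite{ES}, and the domain enters them only through its Ricci curvature. For minimal maps it is less clear that the Ricci curvature suffices. The operator that governs them is the Laplacian of the graph, and it produces weighted sums of sectional curvatures of $M$.

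Let us fix some terminology. Manifolds are connected and have no boundary. We write $\sigma_M$, $\sigma_N$ for the sectional curvatures and
$$\lambda_1\ge\cdots\ge\lambda_m\ge0$$
for the singular values of $\df$. The map is \textit{weakly length decreasing} if $\lambda_1\le1$, and \textit{weakly area decreasing} if $\lambda_1\lambda_2\le1$. The word \textit{strictly} refers to the strict inequalities.

Savas-Halilaj and Smoczyk \cite{SS} considered a compact $M$ with $m\ge2$ and a constant $\sigma>0$ such that
\begin{equation}\label{ricci}
\Ric_M\ge(m-1)\sigma,\qquad\sigma_N\le\sigma,\tag{$\ast$}
\end{equation}
and they assumed in addition that $\sigma_M>-\sigma$. Using maximum principles for tensors, they showed that a non-constant weakly length decreasing minimal map is an isometric immersion of an Einstein manifold. For a non-constant weakly area decreasing minimal map, they obtained this conclusion on a non-empty closed subset of $M$.

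To our knowledge, the later results in this direction all keep some hypothesis on the curvature of $M$ besides the Ricci bound. The mean curvature flow theorem of \cite{SS2} has the same curvature assumptions as \cite{SS}. The theorems of Tsai, Tsui and Wang \cite{TTW}, and their extension to weakly area decreasing maps by Lee, Tam and Wan \cite{LTW}, require $\sigma_M+\sigma_N>0$ or $\sigma_M>0$. For $n=2$, Assimos, Savas-Halilaj and Smoczyk \cite[Theorem F]{ASS} assume $\Ric_M\ge0$ together with a lower bound on the bi-Ricci curvature. In return, some of these results allow larger values of $\sigma_N$ than ours. Ricci bounds alone have been used for real-valued minimal graphs \cite{CMMR,D} and for harmonic maps into positively curved targets \cite{CMR,LWan}. In particular, Lee and Wan \cite{LWan} treat weakly area decreasing harmonic maps.

Our first result is that the length decreasing theorem of \cite{SS} needs no lower bound on $\sigma_M$.

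\begin{mythm}\label{thmA}
Let $M$ be compact with $m\ge2$, and suppose that \eqref{ricci} holds for some $\sigma>0$. Then a weakly length decreasing minimal map $f:M\to N$ is of one of the following types:
\begin{enumerate}[(i)]
\item a constant map;
\item a totally geodesic isometric immersion, in which case $M$ has constant sectional curvature $\sigma$.
\end{enumerate}
\end{mythm}

For area decreasing maps we obtain the same global alternative.

\begin{mythm}\label{thmB}
Let $M$ be compact with $m\ge2$, and suppose that \eqref{ricci} holds for some $\sigma>0$. Let $f:M\to N$ be a weakly area decreasing minimal map. Assume that
\begin{enumerate}[(a)]
\item $\rank\df\le12$, which is automatic if $\min\{m,n\}\le12$, or
\item $\sigma_M\ge-11\sigma$.
\end{enumerate}
Then $f$ is of type (i) or (ii) in Theorem \ref{thmA}.
\end{mythm}

Theorems \ref{thmA} and \ref{thmB}(a) are special cases of the next statement, in which the dimensions play no role.

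\begin{mythm}\label{thmC}
Let $M$ be compact with $m\ge2$, let $r\ge1$ be an integer and let $\rho\ge0$. Suppose that
\begin{equation}\label{general}
\Ric_M\ge\rho\qquad\text{and}\qquad\sum_{k=2}^q\sigma_N(\beta_1\wedge\beta_k)\le\rho
\end{equation}
for all orthonormal vectors $\beta_1,\dots,\beta_q$ tangent to $N$ with $q\le r$. Let $f:M\to N$ be a weakly area decreasing minimal map of rank at most $r$ such that
\begin{equation}\label{nu}
\lambda_1^2\bigl(\lambda_2^2+\cdots+\lambda_m^2\bigr)\le11\quad\text{at every point where }\lambda_1>1.
\end{equation}
Then $f$ is totally geodesic. If $\rho>0$ and $f$ is not constant, then $\rank\df\ge2$ and all non-zero singular values are equal to $1$.
\end{mythm}

Condition \eqref{general} holds if $\Ric_M\ge(r-1)\sigma$ and $\sigma_N\le\sigma$ for some $\sigma\ge0$. It also holds if $\sigma_N\ge0$ and $\Ric_M\ge\rho\ge\Ric_N$. We do not know whether Theorem \ref{thmB} is true with neither (a) nor (b); see Remark \ref{open}.

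The proofs use integration in place of the maximum principle. We test the Weitzenb\"ock formula of the \textit{given} metric $\gm$ against the derivative of the area integrand. This device is familiar from the regularity theory of convex variational problems (cf.\ \cite{U}). For length decreasing maps the resulting quadratic term has a sign, by the convexity of the area that Lee and Wang \cite{LW} used to prove stability and uniqueness. This convexity fails for area decreasing maps of rank at least three. Our main step is to truncate the test section at the largest singular value, with a weight that restores positivity.

Section \ref{sec2} contains the integral formula, and Section \ref{sec3} the truncation. In Section \ref{sec4} we prove the three theorems and comment on their hypotheses.

\section{An integral Bochner--Weitzenb\"ock formula}\label{sec2}
In this section we set up the notation and derive the basic identity. From now on $M$ is compact and $f$ is minimal. Unless we say otherwise, inner products, covariant derivatives and integrals are those of $\gm$ and $\gn$.

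\subsection{Singular decomposition}
At a given point choose orthonormal bases $\{\alpha_i\}$ and $\{\beta_i\}$ of the tangent spaces of $M$ and $N$ such that
$$\df(\alpha_i)=\lambda_i\beta_i,\qquad\df^*(\beta_i)=\lambda_i\alpha_i.$$
Indices run from $1$ to $\max\{m,n\}$, with the convention that $\alpha_i=0$ for $i>m$, $\beta_i=0$ for $i>n$, and $\lambda_i=0$ for $i>\min\{m,n\}$. We write $\nabla_k=\nabla_{\alpha_k}$ and set
$$w_i:=1+\lambda_i^2,\qquad B_{ijk}:=\langle(\nabla_k\df)\alpha_j,\beta_i\rangle,\qquad h_{ijk}:=\frac{B_{ijk}}{\sqrt{w_iw_jw_k}}.$$
The numbers $h_{ijk}=h_{ikj}$ are the components of the second fundamental form of the graph, with respect to the tangent vectors $(\alpha_j\oplus\lambda_j\beta_j)/\sqrt{w_j}$ and the normal vectors $(-\lambda_i\alpha_i\oplus\beta_i)/\sqrt{w_i}$. Minimality therefore reads
\begin{equation}\label{minimal}
\sum_jh_{ijj}=0\quad\text{for every }i.
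\end{equation}
We will use the abbreviations
$$L_k:=\sum_i\lambda_ih_{iik},\qquad T_k:=\sum_i\lambda_i^2h_{kii}.$$
By \eqref{minimal}, the tension field $\tau:=\operatorname{trace}\nabla\df$ has the components
\begin{equation}\label{tension}
\langle\tau,\beta_k\rangle=\sqrt{w_k}\,T_k.
\end{equation}
Finally, put $K^M_{ik}:=\sigma_M(\alpha_i\wedge\alpha_k)$ and $K^N_{ik}:=\sigma_N(\beta_i\wedge\beta_k)$. These are understood to be zero if the two vectors do not span a plane.

\subsection{The integral formula}
The Weitzenb\"ock formula for a smooth map (cf.\ \cite{ES}) states that
$$\operatorname{trace}\nabla^2\df=\nabla\tau+\cR,$$
where
$$\cR(X):=\df(\Ric_MX)-\sum_k\mathrm R_N\bigl(\df(X),\df(\alpha_k)\bigr)\df(\alpha_k).$$
The sign convention is such that
\begin{equation}\label{Rii}
\langle\cR(\alpha_i),\beta_i\rangle=\lambda_i\Bigl(\Ric_M(\alpha_i,\alpha_i)-\sum_{k\ne i}\lambda_k^2K^N_{ik}\Bigr).
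\end{equation}
For a section $\zeta$ of $T^*M\otimes f^*TN$ we write $\dv\zeta=\sum_k(\nabla_k\zeta)\alpha_k$ and define
$$\cQ(\zeta):=\langle\nabla\df,\nabla\zeta\rangle-\langle\tau,\dv\zeta\rangle.$$
Pairing the Weitzenb\"ock formula with $\zeta$ and integrating by parts on both sides gives the following.

\begin{lemma}\label{integral}
Every $C^1$ section $\zeta$ of $T^*M\otimes f^*TN$ satisfies
$$\int_M\bigl(\cQ(\zeta)+\langle\cR,\zeta\rangle\bigr)=0.$$
\end{lemma}

We also note that, for any function $\varphi$,
\begin{equation}\label{product}
\cQ(\varphi\zeta)=\varphi\cQ(\zeta)+\sum_k\alpha_k(\varphi)\bigl(\langle\nabla_k\df,\zeta\rangle-\langle\tau,\zeta(\alpha_k)\rangle\bigr).
\end{equation}

\subsection{The flux of a minimal map}
Set
$$G:=\operatorname{Id}+\df^*\df,\qquad v:=\sqrt{\det G},\qquad J:=v\,\df\circ G^{-1}.$$
Then $v$ is the volume density of the graph, and the \textit{flux} $J$ is the derivative of $v$ with respect to $\df$. It satisfies $J(\alpha_i)=v\lambda_iw_i^{-1}\beta_i$.

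\begin{lemma}\label{flux}
We have $\cQ(J)=vQ_0$, where
\begin{equation}\label{Q0}
Q_0:=\sum_kw_k\Bigl\{L_k^2+\sum_i(1-\lambda_i^2)h_{iik}^2+\sum_{i<j}\bigl(h_{ijk}^2+h_{jik}^2-2\lambda_i\lambda_jh_{ijk}h_{jik}\bigr)\Bigr\}.
\end{equation}
In particular, $\cQ(J)\ge0$ wherever $\lambda_1\le1$.
\end{lemma}

\begin{proof}
Differentiating $G$ gives
\begin{equation}\label{dG}
\langle(\nabla_kG)\alpha_j,\alpha_i\rangle=\lambda_iB_{ijk}+\lambda_jB_{jik},\qquad\alpha_k(\log v)=\sqrt{w_k}\,L_k.
\end{equation}
Since $\nabla_k(G^{-1})=-G^{-1}(\nabla_kG)G^{-1}$, it follows that
$$\langle(\nabla_kJ)\alpha_j,\beta_i\rangle=v\sqrt{\frac{w_k}{w_iw_j}}\,\bigl(\delta_{ij}\lambda_iL_k+h_{ijk}-\lambda_i\lambda_jh_{jik}\bigr).$$
Summing over $j=k$ and using \eqref{minimal}, we find $\dv J=0$. Multiplying instead by $B_{ijk}$ and summing over all indices, we find $\langle\nabla\df,\nabla J\rangle=vQ_0$.
\end{proof}

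\section{Truncation of the flux}\label{sec3}
Throughout this section $f$ is weakly area decreasing. We shall modify $J$ on the open set
$$\Omega:=\{\lambda_1>1\}\subset M,$$
where $Q_0$ may be negative.

\subsection{The test section}
On $\Omega$ we write $\lambda:=\lambda_1$. There $\lambda_j\le1/\lambda<1$ for all $j\ge2$. Hence $\lambda$ is a simple singular value, and both $\lambda$ and the section
$$\Pi:=\langle\alpha_1,\cdot\,\rangle\,\beta_1$$
are smooth on $\Omega$. Differentiating $\df(\alpha_1)=\lambda\beta_1$ and $\df^*(\beta_1)=\lambda\alpha_1$, we obtain $\alpha_k(\lambda)=B_{11k}$ and, for $j\ge2$,
\begin{equation}\label{frames}
\langle\nabla_k\alpha_1,\alpha_j\rangle=\frac{\lambda B_{1jk}+\lambda_jB_{j1k}}{\lambda^2-\lambda_j^2},\qquad
\langle\nabla_k\beta_1,\beta_j\rangle=\frac{\lambda_jB_{1jk}+\lambda B_{j1k}}{\lambda^2-\lambda_j^2}.
\end{equation}
Because $M$ is compact and $\alpha_k(\lambda)=\langle\nabla_k\df,\Pi\rangle$, there is a constant $C$ with
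\begin{equation}\label{blowup}
|\nabla\lambda|\le C,\qquad|\nabla\Pi|+|\nabla^2\lambda|\le\frac{C}{\lambda-1}\qquad\text{on }\Omega.
\end{equation}
Introduce on $\Omega$ the functions
$$\theta:=\arctan\lambda,\qquad\eps:=\lambda-1,\qquad p:=\frac{\eps^2}{2},\qquad\psi:=\frac{2}{w_1}\,e^{2\theta-\pi/2},$$
and define
\begin{equation}\label{zeta}
\zeta:=\begin{cases}\psi\Bigl(J+\dfrac{vp}{w_1}\,\Pi\Bigr)&\text{on }\Omega,\\[6pt]J&\text{on }M\setminus\Omega.\end{cases}
\end{equation}
Note that $(\lambda+p)/w_1=1/2$. So, up to the weight $\psi$, we have frozen the first entry $\lambda/(1+\lambda^2)$ of $J/v$ at its maximal value.

\begin{lemma}\label{formula}
The section $\zeta$ is of class $C^1$, and $\cQ(\zeta)=vQ_0$ on $M\setminus\Omega$. On $\Omega$, with $\eta_j:=pw_j/(\lambda^2-\lambda_j^2)$, we have
\begin{equation}\label{Qzeta}
\begin{split}
\frac{\cQ(\zeta)}{v\psi}={}&Q_0-2\eps\sum_kh_{11k}\bigl(w_kL_k-\lambda_kT_k\bigr)\\
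&+\sum_k\bigl(pL_k+2\lambda(\eps-p)h_{11k}\bigr)\bigl(w_kh_{11k}-\delta_{1k}T_1\bigr)\\
&+\sum_{j\ge2}\eta_j\sum_kw_k\bigl(\lambda h_{1jk}^2+\lambda h_{j1k}^2+2\lambda_jh_{1jk}h_{j1k}\bigr)\\
&-\sum_{j\ge2}\eta_j\bigl\{T_1(\lambda h_{1jj}+\lambda_jh_{jj1})+T_j(\lambda_jh_{11j}+\lambda h_{j11})\bigr\}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
From $d\lambda/d\theta=w_1=\eps^2+2\lambda$ we get
\begin{equation}\label{weights}
\frac{d\psi}{d\theta}=-2\eps\psi,\qquad\frac{d}{d\theta}\Bigl(\frac{\psi p}{w_1}\Bigr)=2\lambda(\eps-p)\frac{\psi}{w_1},\qquad\alpha_k(\theta)=\sqrt{w_k}\,h_{11k}.
\end{equation}
Both $\psi-1$ and $p$ vanish to second order at $\lambda=1$. By \eqref{blowup}, $\zeta-J=O(\eps^2)$ and $\nabla(\zeta-J)=O(\eps)$ on $\Omega$. As $\lambda_1$ is Lipschitz on $M$, the section $\zeta-J$ is $C^1$ on $M$, with zero derivative outside $\Omega$. This proves the first assertion.

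By \eqref{tension},
\begin{align*}
\langle\nabla_k\df,J\rangle-\langle\tau,J(\alpha_k)\rangle&=\frac{v}{\sqrt{w_k}}\bigl(w_kL_k-\lambda_kT_k\bigr),\\
\langle\nabla_k\df,\Pi\rangle-\langle\tau,\Pi(\alpha_k)\rangle&=\frac{w_1}{\sqrt{w_k}}\bigl(w_kh_{11k}-\delta_{1k}T_1\bigr).
\end{align*}
Now apply \eqref{product}, together with \eqref{dG} and \eqref{weights}. The summand $\psi J$ gives the first line of \eqref{Qzeta}, and the derivative of the coefficient $v\psi p/w_1$ gives the second line. What remains is $p\,\cQ(\Pi)/w_1$, where
\begin{align*}
\cQ(\Pi)={}&\sum_{j\ge2}\sum_k\bigl(B_{1jk}\langle\nabla_k\alpha_1,\alpha_j\rangle+B_{j1k}\langle\nabla_k\beta_1,\beta_j\rangle\bigr)\\
&-\sum_{j\ge2}\bigl(\langle\tau,\beta_1\rangle\langle\nabla_j\alpha_1,\alpha_j\rangle+\langle\tau,\beta_j\rangle\langle\nabla_1\beta_1,\beta_j\rangle\bigr).
\end{align*}
Inserting \eqref{frames} and \eqref{tension} yields the last two lines.
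\end{proof}

\subsection{Positivity of the quadratic term}
The next lemma is the key estimate.

\begin{lemma}\label{positive}
At any point of $\Omega$ where \eqref{nu} holds we have $\cQ(\zeta)\ge0$, with equality only if $\nabla\df=0$ at that point.
\end{lemma}

\begin{proof}
Put $c:=\lambda^{-2}\in(0,1)$ and $a_j:=\lambda^2\lambda_j^2$ for $j\ge2$. Thus
$$\lambda_j^2=ca_j,\qquad0\le a_j\le1,\qquad\nu:=\sum_{j\ge2}a_j\le11.$$
The right hand side of \eqref{Qzeta} splits as $Q_*+\sum_{k\ge1}Q_k$. Here $Q_*$ involves only the $h_{ijk}$ with three distinct indices, and $Q_k$ involves only
$$x_i:=h_{iik}\qquad\text{and}\qquad y_i:=h_{kii}.$$
Note that $x_k=y_k$. When $k$ is fixed we write
$$E:=\sum_{j\ge2}\lambda_jx_j,\qquad Z:=\sum_{j\ge2}\lambda_j^2y_j,$$
so that $L_k=\lambda x_1+E$ and $T_k=\lambda^2y_1+Z$. The contribution of $Q_0$ to $Q_k$ is
\begin{equation}\label{Q0k}
w_k\Bigl\{x_1^2+2\lambda x_1E+E^2+\sum_{j\ge2}(1-\lambda_j^2)x_j^2\Bigr\}+\sum_{i\ne k}w_i\bigl(x_i^2+y_i^2-2\lambda_i\lambda_kx_iy_i\bigr).
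\end{equation}
It suffices to show that each of the forms $Q_*$, $Q_k$ is positive definite in its own variables, subject to \eqref{minimal}.

\medskip
{\bf Claim 1.} \textit{The form $Q_*$ is positive definite.}

It is a sum of binary forms taken from \eqref{Q0} and from the third line of \eqref{Qzeta}. Those from \eqref{Q0} are non-negative because $\lambda_i\lambda_j\le1$, and they are definite for $i,j\ge2$. The remaining pairs $(h_{1jk},h_{j1k})$ appear in the third line of \eqref{Qzeta}, in forms that are definite because $\lambda>\lambda_j$ and $\eta_j>0$.

\medskip
{\bf Claim 2.} \textit{The form $Q_1$ is positive definite.}

In this step all sums run over indices $\ge2$. By \eqref{Q0k}, the first two lines of \eqref{Qzeta} contribute
$$w_1(x_1+E)^2+\sum_jD_j+p(E-\lambda x_1)(x_1-Z),$$
where
$$D_j:=w_j(y_j-\lambda\lambda_jx_j)^2+\bigl\{w_1(1-\lambda_j^2)+w_j(1-a_j)\bigr\}x_j^2.$$
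In terms of $t_j:=(\lambda x_j+\lambda_jy_j)/(\lambda^2-\lambda_j^2)$, the last two lines contribute
$$\frac p\lambda\sum_j\Bigl\{w_j^2y_j^2+w_j^2(\lambda^2-\lambda_j^2)t_j^2-T_1w_j(y_j+\lambda_jt_j)\Bigr\}.$$
We have $T_1=\lambda^2x_1+Z$ and $\sum_j\lambda_j(\lambda^2-\lambda_j^2)t_j=\lambda E+Z$. Moreover, \eqref{minimal} gives $\sum_jw_jy_j=Z-x_1$. Therefore
\begin{align*}
&\lambda(E-\lambda x_1)(x_1-Z)-T_1\sum_jw_j(y_j+\lambda_jt_j)\\
&\qquad=(x_1-Z)(\lambda E+Z)-T_1\sum_jw_j\lambda_jt_j=-w_1\sum_j\lambda_jt_j(\lambda_j^2x_1+Z),
\end{align*}
and we arrive at
\begin{equation}\label{Q1}
\begin{split}
Q_1={}&w_1(x_1+E)^2+\sum_jD_j\\
&+\frac p\lambda\sum_j\Bigl\{w_j^2y_j^2+w_j^2(\lambda^2-\lambda_j^2)t_j^2-w_1\lambda_jt_j(\lambda_j^2x_1+Z)\Bigr\}.
\end{split}
\end{equation}
Completing the square in each $t_j$, we obtain
\begin{equation}\label{Q1lower}
Q_1\ge\cD-\sum_j\Gamma_j(\lambda_j^2x_1+Z)^2,\qquad\Gamma_j:=\frac{p\,w_1^2\lambda_j^2}{4\lambda w_j^2(\lambda^2-\lambda_j^2)},
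\end{equation}
where $\cD$ is the positive definite form
$$\cD:=w_1(x_1+E)^2+\sum_i\bigl\{w_i(y_i-\lambda\lambda_ix_i)^2+w_1(1-\lambda_i^2)x_i^2\bigr\}.$$

Let us first estimate $\Gamma_j$. We have
$$\Gamma_j=\frac{p\,a_j\gamma(a_j)}{4\lambda(1-c^2)},\qquad\gamma(a):=\frac{(1+c)^3(1-c)}{(1+ca)^2(1-c^2a)}.$$
The function $\gamma$ is log-convex, hence convex, on $[0,1]$. Since $\gamma(0)=(1+c)^3(1-c)\le27/16$ and $\gamma(1)=1$, it follows that
\begin{equation}\label{Gamma}
\Gamma_j\le\frac{p}{4\lambda(1-c^2)}\cdot\frac{a_j(27-11a_j)}{16}.
\end{equation}
Next we write
$$\lambda_j^2x_1+Z=\lambda_j^2(x_1+E)+\sum_i\bigl\{\lambda_i^2(y_i-\lambda\lambda_ix_i)+\lambda_i(\lambda\lambda_i^2-\lambda_j^2)x_i\bigr\}.$$
By the Cauchy--Schwarz inequality, the square of this expression is at most $\cD$ times
\begin{align*}
&\frac{\lambda_j^4}{w_1}+\sum_i\Bigl\{\frac{\lambda_i^4}{w_i}+\frac{\lambda_i^2(\lambda\lambda_i^2-\lambda_j^2)^2}{w_1(1-\lambda_i^2)}\Bigr\}\\
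&\quad=\frac{c^2}{1-c^2}\Bigl[c(1-c)a_j^2+\sum_ia_i\Bigl\{(1-c)\,\frac{(1+c)a_i}{1+ca_i}+c\,\frac{(1-c)(a_i-a_j/\lambda)^2}{1-ca_i}\Bigr\}\Bigr].
\end{align*}
Each of the two fractions in the last braces is at most $(1+a_i)/2$. For the first one this is equivalent to $(1-a_i)(1-ca_i)\ge0$. For the second one we use $(a_i-a_j/\lambda)^2\le\max\{a_i^2,c\}$ and
$$2(1-c)\max\{a^2,c\}\le(1+a)(1-ca),\qquad0\le a\le1.$$
The latter holds at $a=0$ and $a=1$, and hence in between, as its left side is convex in $a$ and its right side is concave. With $\mu:=\sum_ia_i^2$ we conclude that
\begin{equation}\label{CS}
(\lambda_j^2x_1+Z)^2\le\frac{c^2}{1-c^2}\Bigl(\frac{a_j}4+\frac{\nu+\mu}2\Bigr)\cD.
\end{equation}
The product of the leading factors in \eqref{Gamma} and \eqref{CS} is
$$\frac{p\,c^2}{4\lambda(1-c^2)^2}=\frac18\cdot\frac{\lambda}{(1+\lambda)^2}\cdot\frac{\lambda^2}{(1+\lambda^2)^2}\le\frac1{128}.$$
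Furthermore, $a_j(27-11a_j)\le16$ and $(27\nu-11\mu)(11\nu+11\mu)\le(19\nu)^2$. As $\nu\le11$, we get
\begin{align*}
\sum_j\Gamma_j(\lambda_j^2x_1+Z)^2&\le\frac{\cD}{128}\Bigl(\frac\nu4+\frac{(27\nu-11\mu)(\nu+\mu)}{32}\Bigr)\\
&\le\frac{\cD}{128}\Bigl(\frac\nu4+\frac{361\,\nu^2}{352}\Bigr)\le\frac{127}{128}\,\cD.
\end{align*}
Hence $Q_1\ge\cD/128$ by \eqref{Q1lower}, and Claim 2 follows.

\medskip
{\bf Claim 3.} \textit{For $k\ge2$ the form $Q_k$ is positive definite.}

Write $x=x_1$, $y=y_1$ and $\eta=\eta_k$. For $j\ne1,k$ we have
$$w_k(1-\lambda_j^2)+w_j(1-\lambda_j^2\lambda_k^2)=2(1-\lambda_j^2\lambda_k^2)+\lambda_k^2(1-\lambda_j^4)\ge2(1-c^2).$$
So the terms with index $\ge2$ in the two sums of \eqref{Q0k} add up to at least
$$\cD':=(1-c^2)x_k^2+\sum_{j\ne1,k}\bigl\{w_j(y_j-\lambda_j\lambda_kx_j)^2+2(1-c^2)x_j^2\bigr\}.$$
Besides \eqref{Q0k}, the form $Q_k$ contains the terms
\begin{align*}
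&-2\eps x\bigl(w_k(\lambda x+E)-\lambda_kT_k\bigr)+w_kx\bigl(pE+\lambda(2\eps-p)x\bigr)\\
&\qquad+\eta\bigl\{w_1(\lambda x^2+\lambda y^2+2\lambda_kxy)-T_k(\lambda_kx+\lambda y)\bigr\}.
\end{align*}
We insert $T_k=\lambda^2y+Z$, use $pw_k=\eta(\lambda^2-\lambda_k^2)$ and collect terms. The result is
\begin{equation}\label{Qk}
Q_k\ge w_k(x+E)^2+\cD'+\mathcal A+\mathcal B,
\end{equation}
where
\begin{align*}
\mathcal A&:=(w_1+\eta\lambda w_k)x^2+(w_1+\eta\lambda)y^2-\lambda_k\bigl\{2\lambda(1+\lambda)-\eta(2+\lambda^2)\bigr\}xy,\\
\mathcal B&:=pw_kxE+\bigl\{(2\eps-\eta)\lambda_kx-\eta\lambda y\bigr\}Z.
\end{align*}
From $\lambda_k^2\le c$ we see that
\begin{equation}\label{eta}
0<\eta\le\frac{p}{\lambda^2-1}=\frac{\eps}{2(\lambda+1)}\le\min\Bigl\{\eps,\frac12\Bigr\}.
\end{equation}
Thus the coefficient of $xy$ in $\mathcal A$ has absolute value at most $2(1+\lambda)$. Put $t:=\max\{|x|,|y|\}$. Because $2w_1\ge(1+\lambda)^2$,
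$$\mathcal A\ge w_1(x^2+y^2)-2(1+\lambda)|xy|\ge(w_1-2)t^2=(\lambda^2-1)t^2.$$

It remains to bound $\mathcal B$. We have
$$Z=\lambda_k^2x_k+\sum_{j\ne1,k}\bigl\{\lambda_j^2(y_j-\lambda_j\lambda_kx_j)+\lambda_j^3\lambda_kx_j\bigr\}$$
and
$$\frac{\lambda_j^4}{w_j}+\frac{\lambda_j^6\lambda_k^2}{2(1-c^2)}\le\lambda_j^2\,\frac{2c(1-c)+c^3}{2(1-c^2)}\le\frac{\lambda_j^2}{2(1-c^2)}.$$
The Cauchy--Schwarz inequality therefore gives the same bound for $Z$ as for $E$, namely
$$\max\{E^2,Z^2\}\le\frac{\lambda_k^2+\sum_{j\ge2}\lambda_j^2}{2(1-c^2)}\,\cD'\le\frac{(1+\nu)c}{2(1-c^2)}\,\cD'\le\frac{6\lambda^2}{\lambda^4-1}\,\cD'.$$
By \eqref{eta}, the absolute values of the coefficients in $\mathcal B$ add up to
\begin{align*}
pw_k+(2\eps-\eta)\lambda_k+\eta\lambda&\le p(1+c)+\frac{2\eps+p}{\lambda}\\
&=\frac{\eps(\lambda^3+4\lambda-1)}{2\lambda^2}\le\frac{(\lambda^2-1)(\lambda+1)}{2\lambda}.
\end{align*}
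The last step uses $\lambda(\lambda+1)^2-(\lambda^3+4\lambda-1)=(2\lambda-1)(\lambda-1)>0$. Consequently,
$$\mathcal B^2\le\frac{3(\lambda+1)^2}{2w_1}\,(\lambda^2-1)t^2\,\cD'\le3(\lambda^2-1)t^2\,\cD'.$$
Going back to \eqref{Qk}, we obtain
$$Q_k\ge\Bigl(1-\frac{\sqrt3}2\Bigr)\bigl(\cD'+(\lambda^2-1)t^2\bigr).$$
This proves Claim 3 and the lemma.
\end{proof}

\section{Bernstein type theorems}\label{sec4}
We now estimate the curvature term in Lemma \ref{integral} and deduce the results stated in the introduction.

\subsection{The curvature term}
The following symmetrization in pairs of indices is of the same kind as those in \cite{SS,TTW,LWan}.

\begin{lemma}\label{curvature}
Let $f$ be weakly area decreasing. Suppose that at some point there are numbers $\kappa_{ik}=\kappa_{ki}\ge0$, $1\le i\ne k\le m$, such that
$$\sum_{k\ne i}\kappa_{ik}\le\Ric_M(\alpha_i,\alpha_i)\ \text{ for all }i,\qquad K^N_{ik}\le\kappa_{ik}\ \text{ whenever }\lambda_i\lambda_k>0.$$
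Then, at that point, $\langle\cR(\alpha_1),\beta_1\rangle\ge0$ and
$$\langle\cR,J\rangle\ge v\sum_{1\le i<k\le m}\kappa_{ik}\,\frac{(\lambda_i^2+\lambda_k^2)(1-\lambda_i^2\lambda_k^2)}{w_iw_k}\ge0.$$
\end{lemma}

\begin{proof}
By \eqref{Rii} we have $\langle\cR(\alpha_i),\beta_i\rangle\ge\lambda_i\sum_{k\ne i}\kappa_{ik}(1-\lambda_k^2)$. For $i=1$ the right hand side is non-negative, since $\lambda_k\le1$ for $k\ge2$. For the second assertion, multiply by $v\lambda_i/w_i$, sum over $i$ and use the identity
\[
\frac{\lambda_i^2(1-\lambda_k^2)}{w_i}+\frac{\lambda_k^2(1-\lambda_i^2)}{w_k}=\frac{(\lambda_i^2+\lambda_k^2)(1-\lambda_i^2\lambda_k^2)}{w_iw_k}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}
We begin with the most general statement.

\begin{proof}[\bf Proof of Theorem \ref{thmC}]
Let $\kappa_{ik}:=\max\{K^N_{ik},0\}$ if $\lambda_i\lambda_k>0$, and $\kappa_{ik}:=0$ otherwise. Since $\rank\df\le r$, condition \eqref{general} gives $\sum_{k\ne i}\kappa_{ik}\le\rho$. By Lemma \ref{curvature}, the section \eqref{zeta} satisfies $\langle\cR,\zeta\rangle\ge0$ on $M$. By Lemmas \ref{flux}, \ref{formula} and \ref{positive}, it also satisfies $\cQ(\zeta)\ge0$ on $M$. Lemma \ref{integral} now forces $\cQ(\zeta)\equiv0$. There are two possibilities.

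\medskip
{\bf Case 1.} \textit{The set $\Omega$ is non-empty.} By Lemma \ref{positive}, $\nabla\df=0$ on $\Omega$, so $\lambda_1$ is locally constant there. A level set of $\lambda_1$ that meets $\Omega$ is then open and closed in $M$. Hence $\Omega=M$ and $f$ is totally geodesic.

\medskip
{\bf Case 2.} \textit{The set $\Omega$ is empty.} Then $Q_0\equiv0$ and every term of \eqref{Q0} is non-negative. Fix a point and let $I:=\{i:\lambda_i=1\}$. From \eqref{Q0} we read off that $h_{ijk}=0$ unless $i,j\in I$, and that $h_{ijk}=h_{jik}$ for $i,j\in I$. On the other hand, the tensor $\gm-f^*\gn$ is non-negative on all of $M$, so its covariant derivative vanishes on its null space. By \eqref{dG} this means that $h_{ijk}+h_{jik}=0$ for $i,j\in I$. Thus all $h_{ijk}$ vanish, and $f$ is again totally geodesic.

\medskip
Now let $\rho>0$. As $\df$ is parallel, it intertwines the curvature tensors of $TM$ and $f^*TN$. Therefore
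$$\lambda_i^2K^M_{ik}=\lambda_i^2\lambda_k^2K^N_{ik}=\lambda_k^2K^M_{ik}.$$
In particular, $K^M_{ik}=0$ unless $\lambda_i=\lambda_k$. If $\lambda_i>0$, we deduce that
\begin{equation}\label{equality}
\rho\le\Ric_M(\alpha_i,\alpha_i)=\lambda_i^2\sum_{k\ne i,\ \lambda_k=\lambda_i}K^N_{ik}\le\lambda_i^2\rho.
\end{equation}
So $\lambda_i\ge1$, and $\lambda_i$ has multiplicity at least two because the sum cannot be empty. Since $f$ is weakly area decreasing, $\lambda_i=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thmA} and \ref{thmB}(a)]
Condition \eqref{ricci} implies \eqref{general} with $r=m$ and $\rho=(m-1)\sigma$. Condition \eqref{nu} is void for a weakly length decreasing map. It also holds for a weakly area decreasing map of rank at most $12$, because then at most $11$ of the numbers $\lambda_1^2\lambda_j^2\le1$, $j\ge2$, are non-zero. Hence Theorem \ref{thmC} applies.

Suppose that $f$ has rank $q>0$. Its non-zero singular values equal $1$, and \eqref{equality} gives
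$$(m-1)\sigma\le\sum_{k=2}^qK^N_{1k}\le(q-1)\sigma.$$
Thus $q=m$, the map is a totally geodesic isometric immersion, and $K^M_{12}=K^N_{12}=\sigma$. Any orthonormal basis can now serve as $\{\alpha_i\}$, so $\sigma_M\equiv\sigma$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmB}(b)]
By Theorem \ref{thmA} it is enough to show that $\Omega$ is empty. We keep the notation of Section \ref{sec3}, and let $\gi:=\gm+f^*\gn$ be the metric of the graph. The vectors $e_i:=\alpha_i/\sqrt{w_i}$, $i\le m$, are $\gi$-orthonormal, and $|\mathrm d\theta|_\gi^2=\sum_kh_{11k}^2$ by \eqref{weights}.

\medskip
{\bf Claim 4.} \textit{On $\Omega$ we have}
$$\Delta_\gi\theta\ge\frac{\lambda}{w_1}\,\cK,\qquad\text{\textit{where}}\quad\cK:=\sum_{j=2}^m\frac{K^M_{1j}-\lambda_j^2K^N_{1j}}{w_j}.$$

The tensor $\mathrm s:=\gm-f^*\gn$ has the eigenvalues $\cos2\theta_i$ with respect to $\gi$, where $\theta_i:=\arctan\lambda_i$. For a minimal map its rough Laplacian satisfies
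$$(\Delta_\gi\mathrm s)(e_1,e_1)=-2\sum_{i,k}(\cos2\theta_1+\cos2\theta_i)h_{i1k}^2-\sin^2(2\theta_1)\,\cK.$$
This is the stationary case of a formula of Tsui and Wang \cite[(3.7)]{TW}. It also follows from \cite[Lemma 3.2]{SS} and the Gau{\ss} equation. On $\Omega$ the smallest eigenvalue $\cos2\theta$ is smooth. It is at most $\mathrm s(V,V)$, where $V$ extends $e_1$ by radial $\gi$-parallel transport, and equality holds at the given point. Hence $\Delta_\gi\cos2\theta\le(\Delta_\gi\mathrm s)(e_1,e_1)$. The area decreasing property says that $\cos2\theta_1+\cos2\theta_i\ge0$ for $i\ge2$. Therefore
$$-2\sin2\theta\,\Delta_\gi\theta-4\cos2\theta\,|\mathrm d\theta|_\gi^2\le-4\cos2\theta\,|\mathrm d\theta|_\gi^2-\sin^2(2\theta)\,\cK,$$
which is Claim 4.

\medskip
On $\Omega$ consider the positive function
$$\chi:=\tfrac13(\lambda-1)^2(\lambda+2),\qquad\text{for which}\quad\frac{d\chi}{d\theta}=w_1(\lambda^2-1).$$
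By \eqref{blowup}, the vector field $\chi\operatorname{grad}_\gi\theta$ extends by zero to a $C^1$ field on $M$, as in the proof of Lemma \ref{formula}. The divergence theorem for $\gi$ and Claim 4 give
$$0\ge\int_\Omega v\Bigl\{w_1(\lambda^2-1)\sum_kh_{11k}^2+\frac{\chi\lambda}{w_1}\,\cK\Bigr\}.$$
To this we add the identity of Lemma \ref{integral} for the section $J$. We use Lemma \ref{curvature} with all $\kappa_{ik}=\sigma$. Outside $\Omega$ both $Q_0$ and $\langle\cR,J\rangle$ are non-negative. On $\Omega$, formula \eqref{Q0} and $w_k\le w_1$ show that $Q_0\ge-w_1(\lambda^2-1)\sum_kh_{11k}^2$. Consequently,
\begin{equation}\label{last}
0\ge\int_\Omega\Bigl\{\langle\cR,J\rangle+v\,\frac{\chi\lambda}{w_1}\,\cK\Bigr\}.
\end{equation}

{\bf Claim 5.} \textit{The integrand in \eqref{last} is positive.}

For $2\le j\le m$ let
$$d_j:=\frac1{w_j}-\frac{\lambda^2}{w_1}=\frac{1-\lambda^2\lambda_j^2}{w_1w_j}\in\Bigl[0,\frac1{w_1}\Bigr].$$
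Keeping only the pairs $(1,j)$ in Lemma \ref{curvature}, we get $\langle\cR,J\rangle\ge v\sigma\lambda^2\sum_{j=2}^md_j$. The curvature assumptions give
$$\cK\ge\sum_{j=2}^m\Bigl\{\Bigl(\frac{\lambda^2}{w_1}+d_j\Bigr)(K^M_{1j}+\sigma)-\sigma\Bigr\}\ge\sigma\sum_{j=2}^m\Bigl(\frac{\lambda^2-1}{w_1}-10\,d_j\Bigr),$$
since $\sum_{j=2}^m(K^M_{1j}+\sigma)\ge2(m-1)\sigma$ and $K^M_{1j}+\sigma\ge-10\sigma$. So the integrand is at least
$$v\sigma\sum_{j=2}^m\Bigl\{\lambda^2d_j+\frac{\chi\lambda}{w_1}\Bigl(\frac{\lambda^2-1}{w_1}-10\,d_j\Bigr)\Bigr\}.$$
Each summand is affine in $d_j$ and is positive at $d_j=0$. At $d_j=1/w_1$ it equals $\lambda P(\lambda)/(3w_1^2)$, where
$$P(\lambda)=3\lambda w_1+3\chi\,(\lambda^2-11)=\lambda(\lambda^2-5)^2+(\lambda-2)(11-\lambda^2).$$
The first expression is positive for $\lambda\ge\sqrt{11}$, and the second for $2<\lambda<\sqrt{11}$. If $\lambda=2-t$ with $0\le t<1$, then $5-\lambda^2\ge1+3t$, and so
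$$P(\lambda)\ge(1+3t)^2-10t=1-4t+9t^2>0.$$
This proves Claim 5. In view of \eqref{last}, the open set $\Omega$ is empty.
\end{proof}

\subsection{Final remarks}
We close by discussing how far the hypotheses are needed.

\begin{remark}
The Ricci bound in Theorems \ref{thmA} and \ref{thmB} cannot be lowered. For $R>1$, the homothety $\mathbb S^m(R)\to\mathbb S^m(1)$ is a non-constant, strictly length decreasing minimal map, and $\Ric_M=(m-1)/R^2$ is as close to $m-1$ as we wish. The same example shows that the two constants in \eqref{general} cannot be separated. The projection $\mathbb S^r\times\mathbb S^l\to\mathbb S^r$ of unit spheres, with $l\ge r\ge2$, shows that the singular values $0$ and $1$ may occur together in Theorem \ref{thmC}.
\end{remark}

\begin{example}
Condition \eqref{ricci} gives no lower bound for $\sigma_M/\sigma$. Multiply the length of the Hopf circles of the unit sphere $\mathbb S^{2k+1}$ by $t$, where $1<t^2<k+1$. The resulting Berger metric has smallest Ricci eigenvalue $2k+2-2t^2$, and it has planes of curvature $4-3t^2$. As $t^2\to k+1$, the largest admissible $\sigma$ tends to $0$, while $4-3t^2\to1-3k<0$. Theorem \ref{thmA} applies to all of these domains, and so does Theorem \ref{thmB} if $k\le5$ or $n\le12$.
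\end{example}

\begin{remark}\label{open}
We have not decided whether every weakly area decreasing minimal map is of type (i) or (ii) under \eqref{ricci} alone. A counterexample would have to violate \eqref{nu}, so it would have rank at least $13$ somewhere, and its domain would have sectional curvatures below $-11\sigma$. The numerical constants have not been optimized. However, Lemma \ref{positive} is false without some bound of the form \eqref{nu}. To see this, fix $\lambda>1$ and set all $x_i=0$ in \eqref{Q1}. Take $d$ indices with $\lambda_j=1/\lambda$ and $y_j=1$, and $d$ further indices with $\lambda_j=0$ and $y_j=-1$. Then \eqref{minimal} holds and $Q_1=C_1d-C_2d^2$, with $C_1,C_2>0$ depending only on $\lambda$. The section \eqref{zeta} therefore cannot settle the question in all ranks.
\end{remark}

\begin{thebibliography}{CMMR}

\bibitem[ASS]{ASS} R. Assimos, A. Savas-Halilaj and K. Smoczyk, \textit{Graphical mean curvature flow with bounded bi-Ricci curvature}, arXiv:2201.05523.

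\bibitem[CMMR]{CMMR} G. Colombo, M. Magliaro, L. Mari and M. Rigoli, \textit{Bernstein and half-space properties for minimal graphs under Ricci lower bounds}, arXiv:1911.12054.

\bibitem[CMR]{CMR} G. Colombo, M. Mariani and M. Rigoli, \textit{A sharp Eells--Sampson type theorem under positive sectional curvature upper bounds}, arXiv:2403.18596.

\bibitem[D]{D} Q. Ding, \textit{Liouville type theorems for minimal graphs over manifolds}, arXiv:1911.10306.

\bibitem[ES]{ES} J. Eells and J.H. Sampson, \textit{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem[LTW]{LTW} M.-C. Lee, L.-F. Tam and J. Wan, \textit{Rigidity of area non-increasing maps}, arXiv:2312.10940.

\bibitem[LWa]{LWan} M.-C. Lee and J. Wan, \textit{Rigidity of contracting map using harmonic map heat flow}, arXiv:2306.12258.

\bibitem[LW]{LW} Y.-I. Lee and M.-T. Wang, \textit{A note on the stability and uniqueness for solutions to the minimal surface system}, Math. Res. Lett. \textbf{15} (2008), 197--206.

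\bibitem[SS1]{SS} A. Savas-Halilaj and K. Smoczyk, \textit{The strong elliptic maximum principle for vector bundles and applications to minimal maps}, arXiv:1205.2379.

\bibitem[SS2]{SS2} A. Savas-Halilaj and K. Smoczyk, \textit{Homotopy of area decreasing maps by mean curvature flow}, Adv. Math. \textbf{255} (2014), 455--473.

\bibitem[TTW]{TTW} C.-J. Tsai, M.-P. Tsui and M.-T. Wang, \textit{A new monotone quantity in mean curvature flow implying sharp homotopic criteria}, arXiv:2301.09222.

\bibitem[TW]{TW} M.-P. Tsui and M.-T. Wang, \textit{Mean curvature flows and isotopy of maps between spheres}, Comm. Pure Appl. Math. \textbf{57} (2004), 1110--1126.

\bibitem[U]{U} K. Uhlenbeck, \textit{Regularity for a class of non-linear elliptic systems}, Acta Math. \textbf{138} (1977), 219--240.

\end{thebibliography}
\end{document}
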